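\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\HC}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathrm P}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
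\newcommand{\FL}{\textup{\textbf{(FL)}}}
\newcommand{\EL}{\textup{\textbf{(EL)}}}
\newcommand{\JF}{\textup{\textbf{(JF)}}}
\newcommand{\JW}{\textup{\textbf{(JW)}}}
\newcommand{\OP}{\textup{\textbf{(OP)}}}
\newcommand{\Sup}{\textup{\textbf{(Sup)}}}
\newcommand{\Don}{\textup{\textbf{(Don)}}}

\title{Limit Laws for Optimal Transport with Estimated Costs:\\ A Transfer Principle and an Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hundrieser, Mordant, Weitkamp and Munk derived the limit distribution of the empirical optimal transport value under an estimated cost. They assume compact spaces, a Donsker condition, and either a unique optimal plan or a bound on an empirical process with a random index class. We show that the last two assumptions can be dropped, which settles a problem they raise, and we go beyond the first two as well.

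\noindent On Polish spaces, and for continuous costs with a square-integrable envelope, we prove a transfer principle. On any class of pairs of measures that is closed under restriction, the limit law holds for estimated costs if and only if it holds for the known cost. For a single pair this equivalence is false, and we give a necessary and sufficient condition in terms of the bias under stratified sampling. For the cost $|x-y|^p$ on $\RR^d$, the law holds whenever $d<2\min(p,2)$ and the $p$-th powers of the observations lie in the Lorentz space $L^{2,1}$. Both conditions are optimal.
\end{abstract}

{\small\noindent\emph{Key words and phrases.} Optimal transport, central limit theorem, estimated cost, stratified sampling, bootstrap.\\
\emph{MSC 2020 subject classification.} Primary: 60F05, 60B12, 62E20; Secondary: 49Q22, 62F40.}

\section{Introduction}

Optimal transport (OT) compares two probability measures through the cheapest way of moving one onto the other. For measures $\mu,\nu$ on Polish spaces $\X,\Y$ and a continuous cost $c$, the OT value is
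\[
OT(\mu,\nu,c):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,\mathrm d\pi ,
\]
where $\Pi(\mu,\nu)$ is the set of couplings. In statistics, $\mu$ and $\nu$ are replaced by the empirical measures $\mu_n,\nu_m$ of two independent samples. Often $c$ is replaced by an estimator $c_n$ too, for instance when the data are standardized before they are compared. Tests and confidence intervals then depend on the limit distribution of
\begin{equation}\label{eq:stat}
r\big(OT(\mu_n,\nu_m,c_n)-OT(\mu,\nu,c)\big),\qquad r:=\sqrt{nm/(n+m)}.
\end{equation}

For a known cost, \eqref{eq:stat} has been studied on the line \citep{dBGM}, on discrete spaces \citep{SM,TSM}, in the semi-discrete case \citep{dBGLsemi}, and for the quadratic cost between smooth densities in low dimension \citep{MBNW,Kono}. \citet{HKMS} give a general limit theorem under a Donsker condition on the dual potentials; the journal version of their work also admits some unbounded costs. For $|x-y|^p$ in low dimension, \citet{SH} obtain the rate $n^{-1/2}$ from moments of order $2p+\eps$. If one centers at the expectation, Gaussian limits hold in any dimension when the potentials are unique \citep{dBL,dBGL}. See \citet{survey} for a survey.

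For an estimated cost, \citet[Theorem 2.2]{HMWM} show that \eqref{eq:stat} converges in distribution to
\begin{equation}\label{eq:limit}
\min_{\pi\in\Pi^\star}\int\G^c\,\mathrm d\pi+\sup_{f\in S}\G(f).
\end{equation}
Here $\Pi^\star$ and $S$ are the sets of optimal plans and optimal potentials, $\G^c$ is the limit of $r(c_n-c)$, and $\G$ is the limit of the two-sample empirical process. They take $\X$ and $\Y$ compact. Their condition \JW{} asks that the empirical processes, indexed by all suitably bounded $c$-concave functions, converge jointly with $r(c_n-c)$. They also need one of two further conditions. Condition \OP{} says that the optimal plan is unique. Condition \Sup{} says that the empirical processes are asymptotically unaffected when $c$-transforms are replaced by $c_n$-transforms; they verify it under entropy bounds for regularized versions of $c_n$. Its removal is left open in their Remark 4.10.

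A natural conjecture is that \eqref{eq:limit} is valid whenever the limit law for the known cost is. We determine in which sense this is true.
\begin{enumerate}[label=(\Alph*)]
\item \emph{It is true for classes.} If the known-cost law holds for the marginals of the restrictions of optimal plans to rectangles, then \eqref{eq:limit} holds (Theorem \ref{thm:transfer}). The spaces are Polish, the cost may be unbounded, and no Donsker or uniqueness condition is imposed. In particular, \JW{} alone suffices in the compact case (Corollary \ref{cor:JW}).
\item \emph{It is false for a single pair} (Example \ref{ex:single}). For a single pair, each of the two laws is equivalent to the vanishing of a bias term under stratified sampling (Theorem \ref{thm:criterion}). To our knowledge this criterion is new even for a known cost.
\item For $|x-y|^p$ we find the exact range of dimensions, and the exact tail condition, under which \eqref{eq:limit} holds for all measures (Theorem \ref{thm:Rd}).
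\end{enumerate}
We do not describe the limit of \eqref{eq:stat} when the criterion fails.

The proofs rest on convexity of the OT value in the marginals. It separates the fluctuation of the sample over finitely many strata from the fluctuation within them. The first part produces the supremum in \eqref{eq:limit}. The second leaves a nonnegative bias, which is monotone in the sample sizes and subadditive when an optimal plan is cut into pieces. Several ingredients come from earlier work. Our lower bound for \eqref{eq:stat} is that of \citet{HMWM}. The use of the Efron--Stein inequality follows \citet{dBL}, and monotonicity of the bias is familiar from stochastic programming \citep{MMW}. Cutting an optimal plan into bounded pieces is the method by which \citet{SH} obtain convergence rates. Our dimension counterexamples use the quantization argument of \citet{Dudley} and the translation example of \citet{MNW}.

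\paragraph*{Outline}
Section \ref{sec:main} states the main results. Section \ref{sec:discussion} discusses their assumptions, and Section \ref{sec:appl} contains applications. The main results are proved in Section \ref{sec:proofs}, and the remaining proofs are in the appendices.

\paragraph*{Notation}
We write $\mu(\varphi)=\int\varphi\,\mathrm d\mu$ and $(\varphi\oplus\psi)(x,y)=\varphi(x)+\psi(y)$. The $c$-transforms are $f^c(y)=\inf_x\{c(x,y)-f(x)\}$ and $g^c(x)=\inf_y\{c(x,y)-g(y)\}$. Weak convergence is denoted by $\dto$, and outer probabilities are used where needed, as in \citet{vdVW}. We fix a sequence $m=m(n)$ with $m/(n+m)\to\lambda\in(0,1)$. Statement numbers in \citet{HMWM} and \citet{HKMS} refer to the arXiv versions.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Let $\X,\Y$ be Polish spaces, let $a\colon\X\to[1,\infty)$ and $b\colon\Y\to[1,\infty)$ be continuous, and let $c$ be a continuous cost with $|c|\le a\oplus b$. We call $(\mu,\nu)$ \emph{admissible} if $\mu(a^2)+\nu(b^2)<\infty$. Costs are perturbed in the Banach space $\CC$ of continuous functions $h$ on $\X\times\Y$ with $\|h\|:=\sup|h|/(a\oplus b)<\infty$. For compact spaces we take $a,b$ constant, so that $\CC=C(\X\times\Y)$. The map $(\alpha,\beta)\mapsto OT(\alpha,\beta,c_1)$ is convex, and
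\begin{equation}\label{eq:lip}
|OT(\alpha,\beta,c_1)-OT(\alpha,\beta,c_2)|\le\|c_1-c_2\|\,\big(\alpha(a)+\beta(b)\big),\qquad c_1,c_2\in\CC .
\end{equation}

Fix an admissible pair. Let $\Pi^\star$ be its set of optimal plans for $c$, and put $I(h):=\min_{\pi\in\Pi^\star}\pi(h)$ for $h\in\CC$. The set of normalized optimal potentials is
\[
S:=\big\{(\varphi,\psi)\in L^1(\mu)\times L^1(\nu):\ \varphi\oplus\psi\le c\ \ \mu\otimes\nu\text{-a.e.},\ \ \mu(\varphi)=0,\ \ \nu(\psi)=OT(\mu,\nu,c)\big\}.
\]
It is a nonempty, closed and bounded subset of $L^2(\mu)\times L^2(\nu)$ by Lemma \ref{lem:pot}. For $f=(\varphi,\psi)$ in the latter space set
\[
\G_n(f):=r\big[(\mu_n-\mu)(\varphi)+(\nu_m-\nu)(\psi)\big].
\]
Let $\G$ be the finite-dimensional limit of $\G_n$, the centered linear Gaussian process with $\Var\G(f)=\lambda\Var_\mu\varphi+(1-\lambda)\Var_\nu\psi$. We call $S$ \emph{pregaussian} if it is compact and $\G$ has a version with continuous paths on $S$. That version is then always used. Finally, define
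\[
Z_n(h):=r\big(OT(\mu_n,\nu_m,c+h/r)-OT(\mu,\nu,c)\big),\qquad h\in\CC .
\]
For a cost estimator $c_n\in\CC$ we write $H_n:=r(c_n-c)$, so that \eqref{eq:stat} equals $Z_n(H_n)$.

\subsection{Distributional Limits under Weakly Converging Costs}

The cost estimator may depend on the samples. We only ask that it converge jointly with finitely many sample means at a time.
\begin{description}
\item[\JF] There is a tight random element $\G^c$ of $\CC$, defined jointly with $\G$, such that for all $k$ and $f_1,\dots,f_k\in S$,
\[
\big(\G_n(f_1),\dots,\G_n(f_k),H_n\big)\dto\big(\G(f_1),\dots,\G(f_k),\G^c\big)\quad\text{in }\RR^k\times\CC .
\]
\end{description}
We compare two properties of the pair $(\mu,\nu)$, the fixed-cost law and the estimated-cost law.
\begin{description}
\item[\FL] $S$ is pregaussian and $Z_n(0)\dto\sup_S\G$.
\item[\EL] $S$ is pregaussian and $Z_n(H_n)\dto I(\G^c)+\sup_S\G$ for every estimator satisfying \JF.
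\end{description}
Clearly \EL{} implies \FL. A \emph{restriction} of $(\mu,\nu)$ is the pair of marginals of $\pi(\,\cdot\mid A\times B)$, where $\pi\in\Pi^\star$ and $A,B$ are Borel sets with $\pi(A\times B)>0$. Its two measures are bounded by constant multiples of $\mu$ and $\nu$.

\begin{thm}[Transfer principle]\label{thm:transfer}
Let $(\mu,\nu)$ be admissible. If every restriction of $(\mu,\nu)$ satisfies \FL, then $(\mu,\nu)$ satisfies \EL. Consequently, if a class $\mathcal M$ of admissible pairs contains all restrictions of its members, then \EL{} holds throughout $\mathcal M$ if and only if \FL{} holds throughout $\mathcal M$.
\end{thm}

The proof is in Section \ref{sec:prooftransfer}. Classes defined by confining the supports to given sets, or by finiteness of moments, are closed under restriction. The same is true of the Donsker condition. For compact spaces let $\HC_K:=\{g^c\mid g\colon\Y\to[-K,K]\}$ and $\HC'_K:=\{f^c\mid f\colon\X\to[-K,K]\}$. Increasing $K$ beyond $\|c\|_\infty$ changes these classes only by bounded additive constants.
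\begin{description}
\item[\Don] $\HC_K$ is $\mu$-Donsker and $\HC'_K$ is $\nu$-Donsker for one, and then for every, $K\ge\|c\|_\infty$.
\end{description}

\begin{cor}[The Donsker condition suffices]\label{cor:JW}
If $\X,\Y$ are compact and \Don{} holds, then \EL{} holds. In particular, Theorem 2.2 of \citet{HMWM} is true under \JW{} alone.
\end{cor}

\subsection{An Exact Criterion}

A \emph{stratification} $\sigma$ of $(\mu,\nu)$ consists of two finite decompositions $\mu=\sum_ip_i\mu^i$ and $\nu=\sum_jq_j\nu^j$ into probability measures with positive weights. Conditioning on the cells of finite partitions gives an example, but the components may also overlap. Given positive integers $N=(N_i)$ and $M=(M_j)$, draw independent samples of size $N_i$ from $\mu^i$ and of size $M_j$ from $\nu^j$, with empirical measures $\mu^i_{N_i}$ and $\nu^j_{M_j}$. Put $\mu^\sigma_N:=\sum_ip_i\mu^i_{N_i}$, $\nu^\sigma_M:=\sum_jq_j\nu^j_{M_j}$ and
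\[
e_\sigma(N,M;c'):=\EE\,OT(\mu^\sigma_N,\nu^\sigma_M,c')-OT(\mu,\nu,c'),\qquad c'\in\CC .
\]
This bias is nonnegative by Lemma \ref{lem:bias}. For the proportional sizes $N_i=\lceil tp_i\rceil$ and $M_j=\lceil tq_j\rceil$ we write $\mu^\sigma_t$, $\nu^\sigma_t$ and $e_\sigma(t;c')$. The \emph{residual bias} in direction $h\in\CC$ is
\[
R(h):=\inf_\sigma\ \limsup_{t\to\infty}\ \sqrt t\;e_\sigma\big(t;c+h/\sqrt t\big)\in[0,\infty].
\]

\begin{thm}[Exact criterion]\label{thm:criterion}
Let $(\mu,\nu)$ be admissible.
\begin{enumerate}
\item \FL{} holds if and only if $R(0)=0$.
\item \EL{} holds if and only if $R(h)=0$ for all $h\in\CC$. In that case every estimator with asymptotically tight $H_n$ satisfies
\begin{equation}\label{eq:dec}
r\big(OT(\mu_n,\nu_m,c_n)-OT(\mu_n,\nu_m,c)\big)=\min_{\pi\in\Pi^\star}\pi(H_n)+o_\PP(1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
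\item The criterion involves neither $\lambda$ nor the sequence $m(n)$. Hence neither do \FL{} and \EL.
\item The estimator in \eqref{eq:dec} may depend on the data in any way, and need only be continuous.
\item If the optimal plan is unique, Lemma \ref{lem:stab} gives \eqref{eq:dec} for every admissible pair, in any dimension. The difficulty lies entirely with non-unique plans.
\end{enumerate}
\end{rmk}

\subsection{Bootstrap Principle}

In the compact case, \Sup{} is in fact a consequence of \JW, and the same holds for its bootstrap version \Sup$^*$. For $m=n$, let $\mu^b_{n,k}$ and $\nu^b_{n,k}$ be the empirical measures of $k$ draws from $\mu_n$ and $\nu_n$, and let $c^b_{n,k}$ be a bootstrap cost estimator.

\begin{prop}[\Sup{} is automatic]\label{prop:sup}
Let $\X,\Y$ be compact, assume \Don, and let $H_n$ be asymptotically tight. For every uniformly bounded class $\mathcal F$ of functions on $\X$,
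\[
\sup_{f\in\mathcal F}\big|r(\mu_n-\mu)(f^{c_nc_n}-f^{cc})\big|+\sup_{f\in\mathcal F}\big|r(\nu_m-\nu)(f^{c_n}-f^{c})\big|=o_\PP(1).
\]
The same holds with $(r,\mu_n,\nu_m,c_n)$ replaced by $(\sqrt k,\mu^b_{n,k},\nu^b_{n,k},c^b_{n,k})$, if $k\to\infty$, $k=o(n)$ and $\sqrt k(c^b_{n,k}-c)$ is asymptotically tight.
\end{prop}

These two statements give \Sup{} and \Sup$^*$. The last tightness assumption follows from \JW{} and its bootstrap analogue \JW$^*$. By Proposition 2.10 of \citet{HMWM}, the $k$-out-of-$n$ bootstrap is therefore consistent under \JW{} and \JW$^*$ alone.

\section{Discussion of Assumptions}\label{sec:discussion}

\subsection{The Restrictions Cannot Be Omitted}

We use a simple volume bound. Let $\mu$ be uniform on $[0,1]^s$, possibly times a law on a finite set of labels. Let $D\subset\RR^s$ be a random set of at most $2t$ points that is independent of $\mu^\sigma_t$. Since $\EE\mu^\sigma_t=\mu$, there is $\delta_s\in(0,1)$, depending only on $s$, with
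\begin{equation}\label{eq:quant}
\EE\,\mu^\sigma_t\big(\dist(x,D)>\delta_st^{-1/s}\big)\ge\tfrac12 .
\end{equation}
For large $t$ we may take for $D$ the locations of the atoms of $\nu^\sigma_t$, or a fixed translate of them.

\begin{ex}[\FL{} does not imply \EL]\label{ex:single}
Let $\X=\Y=[0,1]^4\times\{0,1\}$, let $\mu=\nu$ be uniform, and put
\[
c\big((x,i),(y,j)\big)=\one_{\{i=j\}}|x-y|^2,\qquad h\big((x,i),(y,j)\big)=-\one_{\{i=j\}} .
\]
If we stratify by the label, both samples give mass $1/2$ to each label and can be coupled across labels at no cost. So $R(0)=0$, and \FL{} holds.

On the other hand, $OT(\mu,\nu,c+h/\sqrt t)=-1/\sqrt t$, and pointwise
\[
\sqrt t\,\big(c+h/\sqrt t\big)+1\ge\min\big(1,\sqrt t\,|x-y|^2\big).
\]
By \eqref{eq:quant}, $R(h)\ge\delta_4^2/2$. So \EL{} fails.

The same happens for the squared Euclidean cost. Embed $\X$ and $\Y$ in $\RR^2\otimes\RR^6$ by $u(x,i)=e_i\otimes(|x|^2,x,1)$ and $v(y,j)=e_j\otimes(-\frac12,y,-\frac12|y|^2)$. Then $|u-v|^2=c+|u|^2\oplus|v|^2$, and the added term does not change $e_\sigma$.
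\end{ex}

\subsection{Assumption \FL{} for Unbounded Costs}

The criterion allows us to assemble \FL{} from countably many bounded pieces.

\begin{prop}[Gluing]\label{prop:glue}
Let $(\mu,\nu)$ be admissible, and let some $\pi\in\Pi^\star$ be a countable mixture $\sum_kw_k\pi^k$ of probability measures with marginals $(\mu^k,\nu^k)$. Suppose that each $(\mu^k,\nu^k)$ satisfies \FL. Suppose also that there are numbers $\rho_k$ with $\sum_k\rho_k\sqrt{w_k}<\infty$ such that $a,b\le\rho_k$ holds $\pi^k$-a.e.\ and
\[
\EE\,OT(\mu^k_n,\nu^k_n,c)-OT(\mu^k,\nu^k,c)\le\rho_k/\sqrt n\qquad\text{for all }n .
\]
Then $(\mu,\nu)$ satisfies \FL.
\end{prop}

\subsection{Assumption \JW{} and Hadamard Differentiability}

Remark 4.10 of \citet{HMWM} suggests removing \Sup{} by proving Hadamard directional differentiability in the norms of \JW. That route is closed, even along weakly convergent measures.

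\begin{ex}
Let $\X=\Y=[0,1]\times\{0,1\}$, let $\mu=\nu$ be uniform, and let $c=|x-y|$ and $h=-\one_{\{i=j\}}$. Then $OT(\mu,\nu,c)=0$ and $I(h)=-1$. Put $\ell_k(x)=\lfloor2kx\rfloor\bmod2$ and $t_k=k^{-2}$, and let $\alpha_k$ be the law of $(U,\ell_k(U))$ with $U$ uniform on $[0,1]$. Then $\alpha_k\dto\mu$, and $\alpha_k-\mu$ vanishes on all $c$-transforms. Differentiability would therefore give $OT(\alpha_k,\nu,c+t_kh)/t_k\to-1$.

However, $c+t_kh\ge-t_k\one_E$ for $E=\{i=j,\ |x-y|<t_k\}$. Under a coupling of $\alpha_k$ and $\nu$, the event $E$ forces $j=\ell_k(y)$ or $\dist(y,\mathbb Z/2k)<t_k$. So $E$ has probability at most $1/2+4/k$, and the limit inferior is at least $-1/2$.
\end{ex}

\section{Applications}\label{sec:appl}

\subsection{Wasserstein Costs on Euclidean Spaces}

Let $p\ge1$, let $\Y=\RR^d$, and let $\X$ be a linear subspace of $\RR^d$ of dimension $s\ge1$. Take $c(x,y)=|x-y|^p$, and let $a$ and $b$ both be $1+2^{p-1}|\cdot|^p$.

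\begin{thm}[Sharp dimension and tail conditions]\label{thm:Rd}
\begin{enumerate}
\item If $s<2\min(p,2)$, then \EL{} holds for all $\mu,\nu$ with
\begin{equation}\label{eq:L21}
\int_0^\infty t^{p-1}\Big(\sqrt{\mu(|x|>t)}+\sqrt{\nu(|y|>t)}\Big)\,\mathrm dt<\infty .
\end{equation}
\item If $s\ge2\min(p,2)$, then even \FL{} fails for some compactly supported $\mu,\nu$.
\item Let $T\ge0$ be a random variable with $\int_0^\infty t^{p-1}\sqrt{\PP(T>t)}\,\mathrm dt=\infty$. There is a measure $\mu=\nu$ on a line, with $\mu(|x|>t)\le\PP(T>t)$ for all $t$, for which $Z_n(0)\to\infty$ in probability.
\end{enumerate}
\end{thm}

Moments of order $2p+\eps$ imply \eqref{eq:L21}. For $p=d=1$, \eqref{eq:L21} is the condition of \citet{dBGM}. Part $(i)$ assumes no density, no connected support and no uniqueness of optimizers.

\begin{rmk}[Estimated location and scale]
Let $p>1$ and $c_n(x,y)=|A_nx+v_n-y|^p$, where $(A_n,v_n)$ is an asymptotically linear estimator of $(\mathrm{Id},0)$ with limit $(\G^A,\G^v)$ at rate $r$. Taylor's formula shows that $(A,v)\mapsto|Ax+v-y|^p$ is Fr\'echet differentiable as a map into $\CC$. So \JF{} holds with
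\[
\G^c(x,y)=p|x-y|^{p-2}\langle x-y,\G^Ax+\G^v\rangle .
\]
For $p=2$ and $d\le3$ this covers Gaussian location-scale families, which the compactness assumption in \citet[Section 4.1]{HMWM} excludes.
\end{rmk}

\subsection{One Countably Supported Measure}

\begin{cor}\label{cor:count}
Let $c$ be bounded and continuous, with $a,b$ constant. If $\nu$ is purely atomic and $\sum_y\sqrt{\nu(\{y\})}<\infty$, then \EL{} holds for every $\mu$.
\end{cor}

There is no condition on dimension here. For the quadratic cost on $[0,1]^d$ with $d\ge4$, uniform $\mu$ and a dense set of atoms, \Don{} fails \citep{HKMS}, but the corollary applies.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Auxiliary Results}

Throughout, $(\mu,\nu)$ is admissible and $OT_0:=OT(\mu,\nu,c)$. The next three lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lem}[Potentials]\label{lem:pot}
\begin{enumerate}
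\item If $\varphi\oplus\psi\le c$ holds $\mu\otimes\nu$-a.e., then it holds everywhere on a product $\X_0\times\Y_0$ of Borel sets of full measure.
\item $S$ is a nonempty, closed and bounded subset of $L^2(\mu)\times L^2(\nu)$.
\item For bounded measurable $u,v$ with $\mu(u)=\nu(v)=0$,
\[
\limsup_{s\downarrow0}\ \frac{OT\big((1+su)\mu,(1+sv)\nu,c\big)-OT_0}{s}\le\sup_{(\varphi,\psi)\in S}\big\{\mu(u\varphi)+\nu(v\psi)\big\}.
\]
\end{enumerate}
\end{lem}

\begin{lem}[Stability]\label{lem:stab}
Let $\alpha_n\dto\mu$ and $\beta_n\dto\nu$, with $\alpha_n(a)\to\mu(a)$ and $\beta_n(b)\to\nu(b)$. Let $h\in\CC$ and $0<s_n\to0$. Then $OT(\alpha_n,\beta_n,c+s_nh)\to OT_0$, and all cluster points of
\[
s_n^{-1}\big[OT(\alpha_n,\beta_n,c+s_nh)-OT(\alpha_n,\beta_n,c)\big]
\]
lie in $[I(h),-I(-h)]$. If $\alpha_n=\mu$ and $\beta_n=\nu$ for all $n$, this sequence converges to $I(h)$.
\end{lem}

\begin{lem}[Bias and variance]\label{lem:bias}
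\begin{enumerate}
\item The bias $e_\sigma(N,M;c')$ is nonnegative, nonincreasing in each $N_i$ and $M_j$, and Lipschitz in $c'$ with constant $2(\mu(a)+\nu(b))$.
\item For each $h\in\CC$, $\sup_n\Var Z_n(h)<\infty$.
\end{enumerate}
\end{lem}

Lemmas \ref{lem:pot}$(i)$ and \ref{lem:stab}, with the strong law of large numbers, give two lower bounds. For each $f\in S$ and $h\in\CC$, almost surely,
\begin{equation}\label{eq:lower}
Z_n(0)\ge\G_n(f),\qquad\liminf_n\big(Z_n(h)-Z_n(0)\big)\ge I(h).
\end{equation}

\subsection{Proof of Theorem \ref{thm:criterion}}

\subsubsection{Labelled samples}

Fix $h\in\CC$ and a stratification $\sigma$. We generate each observation from $\mu$ by drawing a label $i$ with probability $p_i$ and then sampling from $\mu^i$, and likewise for $\nu$. Let $N=(N_i)$ and $M=(M_j)$ be the label counts. Let $\hat\mu^i$ and $\hat\nu^j$ be the empirical measures of the observations with a given label; almost surely they are defined for all large $n$. Put
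\[
\bar\mu_n:=\sum_ip_i\hat\mu^i,\qquad\bar\nu_m:=\sum_jq_j\hat\nu^j,\qquad z_n:=r\big((N_i/n-p_i)_i,\,(M_j/m-q_j)_j\big).
\]
Let $\rho$ be the smallest of the weights $p_i,q_j$. Below, $\zeta=((\zeta_i),(\zeta'_j))$ denotes a vector whose two blocks both sum to zero. For $|\zeta|\le\rho$ define the convex function
\[
g_n(\zeta):=OT\Big(\sum_i(p_i+\zeta_i)\hat\mu^i,\ \sum_j(q_j+\zeta'_j)\hat\nu^j,\ c+h/r\Big).
\]
Then $Z_n(h)=r(g_n(z_n/r)-OT_0)$ when $|z_n|\le\rho r$. We compare it with $T_n:=r(g_n(0)-OT_0)$. Given the labels, $(\bar\mu_n,\bar\nu_m)$ is distributed as $(\mu^\sigma_N,\nu^\sigma_M)$. By Lemma \ref{lem:stab}, when all counts are positive,
\begin{equation}\label{eq:condmean}
\EE[T_n\mid\text{labels}]=r\,e_\sigma(N,M;c+h/r)+I(h)+o(1),
\end{equation}
where the $o(1)$ is deterministic.

For $f=(\varphi,\psi)\in S$ let
\[
\bar f:=\big((\mu^i(\varphi))_i,(\nu^j(\psi))_j\big),\qquad\widetilde\G_n(f):=r\big[(\bar\mu_n-\mu)(\varphi)+(\bar\nu_m-\nu)(\psi)\big].
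\]
The map $f\mapsto\bar f$ is bounded and Lipschitz on $S$, since $p_i\mu^i\le\mu$ and $q_j\nu^j\le\nu$. For fixed $f$, the law of large numbers gives
\begin{equation}\label{eq:split}
\G_n(f)=\widetilde\G_n(f)+\langle z_n,\bar f\rangle+o_\PP(1).
\end{equation}
By the central limit theorem, $(\G_n,\widetilde\G_n,z_n)$ converges in the finite-dimensional sense to a centered Gaussian triple $(\G,\widetilde\G,\xi)$ with
\begin{equation}\label{eq:splitlim}
\G(f)=\widetilde\G(f)+\langle\xi,\bar f\rangle .
\end{equation}
Here $\widetilde\G$ is independent of $\xi$, because a variable minus its conditional mean given the label is uncorrelated with all functions of the label.

\subsubsection{Sufficiency}

\emph{Step 1: fluctuation between strata.} We claim that
\begin{equation}\label{eq:step1}
Z_n(h)\le T_n+\sup_{f\in S}\langle z_n,\bar f\rangle+o_\PP(1).
\end{equation}
Work on the almost sure event on which every $\hat\mu^i$ and $\hat\nu^j$ converges weakly, together with its integral of $a$ or $b$. Let $\zeta_n\to\zeta$, and set $u=\sum_i\zeta_i\,\mathrm d\mu^i/\mathrm d\mu$ and $v=\sum_j\zeta'_j\,\mathrm d\nu^j/\mathrm d\nu$. These functions are bounded and centered. For small fixed $s>0$ and large $n$, convexity and Lemma \ref{lem:stab} give
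\[
r\big[g_n(\zeta_n/r)-g_n(0)\big]\le\frac{g_n(s\zeta_n)-g_n(0)}{s}\longrightarrow\frac{OT\big((1+su)\mu,(1+sv)\nu,c\big)-OT_0}{s}.
\]
Letting $s\downarrow0$ and using Lemma \ref{lem:pot}$(iii)$, we see that the limit superior of the left side is at most $\sup_S\langle\zeta,\bar f\rangle$. This bound is continuous in $\zeta$, and the convergent sequence $\zeta_n$ was arbitrary. So the bound holds uniformly on bounded sets of vectors. As $z_n$ is tight, \eqref{eq:step1} follows.

\medskip\noindent\emph{Step 2: fluctuation within strata.} Assume $R(h/2)=0$ and let $\eps>0$. We claim that there is a finite set $S_0\subseteq S$ with
\begin{equation}\label{eq:upper}
\limsup_n\PP\Big(Z_n(h)>I(h)+\max_{S_0}\G_n+3\eps\Big)\le2\eps .
\end{equation}
Choose $\sigma$ with $\limsup_t\sqrt t\,e_\sigma(t;c+h/(2\sqrt t))<\eps^2/2$, and put $t=r^2/4$. The event
\[
\Omega_n:=\{N_i\ge\lceil tp_i\rceil,\ M_j\ge\lceil tq_j\rceil\text{ for all }i,j\}
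\]
has probability tending to one. By \eqref{eq:condmean} and Lemma \ref{lem:bias}$(i)$,
\begin{equation}\label{eq:Tmean}
\EE[T_n\mid\text{labels}]\le I(h)+\eps^2+o(1)\quad\text{on }\Omega_n .
\end{equation}

Choose $\eta>0$ with $\limsup_n\PP(\eta|z_n|>\eps)\le\eps$. Choose a finite $S_0\subseteq S$ such that $\{\bar f:f\in S_0\}$ is an $\eta$-net of $\{\bar f:f\in S\}$. Let $f_n$ be the first maximizer of $\langle z_n,\bar f\rangle$ in $S_0$. It depends only on the labels, so $\widetilde\G_n(f_n)$ has conditional mean zero.

Write $T_n=T_n^0+\Delta_n$, where $T^0_n:=r(OT(\bar\mu_n,\bar\nu_m,c)-OT_0)$. Lemma \ref{lem:pot}$(i)$ gives $T_n^0\ge\widetilde\G_n(f_n)$. By Lemma \ref{lem:stab}, $\delta_n:=(I(h)-\Delta_n)_+\one_{\Omega_n}$ tends to zero almost surely. By \eqref{eq:lip}, $|\Delta_n|\le\|h\|(\bar\mu_n(a)+\bar\nu_m(b))$, so $\delta_n$ is bounded in $L^2$. Hence $\EE\delta_n\to0$. On $\Omega_n$ the variable
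\[
V_n:=T_n-I(h)-\widetilde\G_n(f_n)+\delta_n
\]
is nonnegative, and $\EE[V_n\one_{\Omega_n}]\le\eps^2+o(1)$ by \eqref{eq:Tmean}. Markov's inequality gives $\limsup_n\PP(V_n>\eps)\le\eps$. Finally, \eqref{eq:step1} and \eqref{eq:split} yield
\[
Z_n(h)\le I(h)+\G_n(f_n)+V_n+\eta|z_n|+o_\PP(1).
\]
This proves \eqref{eq:upper}.

\medskip\noindent\emph{Step 3: $R(0)=0$ implies \FL.} Apply Step 2 with $h=0$. For every finite $S_1\subseteq S$ we have $T_n\ge\max_{S_1}\widetilde\G_n$, and each $\widetilde\G_n(f)\one_{\Omega_n}$ is bounded in $L^2$. So \eqref{eq:Tmean} gives $\EE\max_{S_1}\widetilde\G\le\eps^2$. Take suprema over a countable dense subset of $S$. By \eqref{eq:splitlim} and the symmetry of $\widetilde\G$,
\[
\EE\sup\G<\infty,\qquad\EE\sup_{\|f-f'\|_{L^2}\le\delta}|\G(f)-\G(f')|\le2\eps^2+C_\sigma\delta .
\]
On $S$ the intrinsic metric of $\G$ is equivalent to the $L^2$ metric. Sudakov's minoration \citep[Theorem 3.18]{LT} therefore shows that the closed set $S$ is compact. As $\eps$ is arbitrary, the second bound gives a uniformly continuous version of $\G$. Thus $S$ is pregaussian.

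By \eqref{eq:lower} and \eqref{eq:upper}, there are finite sets $S_1\subseteq S_2\subseteq\cdots$, with union dense in $S$, such that
\begin{equation}\label{eq:approx}
\limsup_n\PP\Big(\big|Z_n(0)-\max_{S_k}\G_n\big|>3/k\Big)\le2/k .
\end{equation}
Moreover $\max_{S_k}\G_n\dto\max_{S_k}\G$ for each $k$, and $\max_{S_k}\G\to\sup_S\G$ almost surely. Hence $Z_n(0)\dto\sup_S\G$.

\medskip\noindent\emph{Step 4: $R\equiv0$ implies \eqref{eq:dec} and \EL.} By \eqref{eq:lower} and \eqref{eq:upper}, $Z_n(h)-Z_n(0)-I(h)=o_\PP(1)$ for each fixed $h$. By \eqref{eq:lip}, this expression is Lipschitz in $h$ with a constant that is bounded in probability. If $H_n$ is asymptotically tight and $\delta>0$, then for large $n$ it lies, with probability close to one, in a fixed finite union of balls of radius $\delta$. This proves \eqref{eq:dec}. Under \JF{} we have $I(H_n)+\max_{S_k}\G_n\dto I(\G^c)+\max_{S_k}\G$ for each $k$, since $I$ is Lipschitz. Together with \eqref{eq:dec} and \eqref{eq:approx}, this gives \EL.

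\subsubsection{Necessity}

Fix $K>\max(1,\lambda/(1-\lambda))$ and put $\kappa=\sqrt{K/\lambda}$. Suppose that $S$ is pregaussian and that $Z_n(h)\dto I(h)+\sup_S\G$ for some $h\in\CC$. We show that $R(\kappa h)=0$. This completes the proof, because the deterministic estimator $c+h/r$ satisfies \JF.

Let $\eps>0$. Consider the stratifications given by increasing finite partitions that generate the Borel $\sigma$-fields of $\X$ and $\Y$. For these, $\xi$ consists of the values of $\G$ at the indicators of the cells, and $\langle\xi,\bar f\rangle=\EE[\G(f)\mid\xi]$. The process $\G$ is an integrable random element of $C(S)$, measurable with respect to all these vectors together. By martingale convergence in $C(S)$ we can fix one such $\sigma$ with $\EE\sup_S\widetilde\G\le\eps$.

For $\delta>0$ let $E_n:=\{|z_n|\le\delta\}$. This event depends only on the labels, and $\PP(E_n)\to\theta:=\PP(|\xi|\le\delta)>0$. Choose a finite $S_0\subseteq S$ with $\EE\sup_S\G-\EE\max_{S_0}\G\le\eps\theta$, and put
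\[
W_n:=Z_n(h)-I(h)-\max_{S_0}\G_n .
\]
The sequence $Z_n(h)$ is tight and has bounded variance by Lemma \ref{lem:bias}$(ii)$, so it is bounded in $L^2$. Hence $W_n$ is bounded in $L^2$ and $\lim_n\EE W_n\le\eps\theta$. Its negative part tends to zero by \eqref{eq:lower}, so $\limsup_n\EE|W_n|\le\eps\theta$. By \eqref{eq:splitlim} and the independence of $\widetilde\G$ and $\xi$,
\[
\lim_n\EE\Big[\max_{S_0}\G_n\Bigm|E_n\Big]\le\eps+\delta\sup_S|\bar f| .
\]
Therefore
\begin{equation}\label{eq:condZ}
\limsup_n\EE[Z_n(h)\mid E_n]\le I(h)+2\eps+\delta\sup_S|\bar f| .
\end{equation}

Next we pass from $Z_n(h)$ to $T_n$. On $E_n$, for large $n$, put $s=\delta/(\rho r)$ and $\zeta=-(1-s)z_n/(sr)$. Then $|\zeta|\le\rho$ and $(1-s)z_n/r+s\zeta=0$. Convexity and \eqref{eq:lip} give
\[
T_n-Z_n(h)\le rs\big[g_n(\zeta)-g_n(z_n/r)\big]\le\frac{4\delta}{\rho}\,\|c+h/r\|\,\big(\bar\mu_n(a)+\bar\nu_m(b)\big).
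\]
Given the labels, the last bracket has mean $\mu(a)+\nu(b)$. With \eqref{eq:condZ} and a small enough $\delta$, we obtain $\limsup_n\EE[T_n\mid E_n]\le I(h)+3\eps$.

Now let $t\to\infty$ and $n=\lfloor t/K\rfloor$, so that $\sqrt t/r\to\kappa$. For large $t$, on $E_n$ we have $1\le N_i\le\lceil tp_i\rceil$ and $1\le M_j\le\lceil tq_j\rceil$. By \eqref{eq:condmean} and monotonicity of the bias,
\[
\limsup_{t\to\infty}\ r\,e_\sigma(t;c+h/r)\le3\eps .
\]
The Lipschitz bound in Lemma \ref{lem:bias}$(i)$ lets us replace $h/r$ by $\kappa h/\sqrt t$. Hence $R(\kappa h)\le3\kappa\eps$, and $\eps$ was arbitrary. \qed

\subsection{Proof of Theorem \ref{thm:transfer}}\label{sec:prooftransfer}

Fix $h\in\CC$, $\eps>0$, and $\pi\in\Pi^\star$ with $\pi(h)=I(h)$. Choose compact sets $K\subseteq\X$ and $L\subseteq\Y$ such that the $\pi$-integral of $a\oplus b$ outside $K\times L$ is at most $\eps$. Partition $K$ and $L$ into finitely many Borel sets so that $h$ oscillates by at most $\eps$ on each product of two cells. Add $\X\setminus K$ and $\Y\setminus L$ as further cells. Let $A_k\times B_k$ be those products of cells whose mass $w_k:=\pi(A_k\times B_k)$ is positive, and let $(\mu^k,\nu^k)$ be the marginals of $\pi^k:=\pi(\,\cdot\mid A_k\times B_k)$. Each $\pi^k$ is optimal for its marginals \citep[Theorem 4.6]{Villani}, so
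\[
OT_0=\sum_kw_k\,OT(\mu^k,\nu^k,c).
\]

Take any stratifications $\sigma_k$ of the pairs $(\mu^k,\nu^k)$. Multiplying their weights by $w_k$ and pooling them gives a stratification $\sigma$ of $(\mu,\nu)$. The stratified sample for $\sigma$ at level $t$ is the mixture, with weights $w_k$, of the stratified samples for $\sigma_k$ at levels $w_kt$. Let $\gamma^k$ be a $c$-optimal coupling of the $k$-th pair of samples. It is concentrated on $A_k\times B_k$.

If $A_k\times B_k\subseteq K\times L$, then $\gamma^k(h)\le\pi^k(h)+\eps$. Otherwise we use $\gamma^k(h)\le\|h\|\gamma^k(a\oplus b)$, and the right side has mean $\|h\|\pi^k(a\oplus b)\le\pi^k(h)+2\|h\|\pi^k(a\oplus b)$. Testing with the coupling $\sum_kw_k\gamma^k$ gives
\[
\EE\,OT\big(\mu^\sigma_t,\nu^\sigma_t,c+h/\sqrt t\big)\le OT_0+\sum_kw_k\,e_{\sigma_k}(w_kt;c)+\frac{I(h)+(1+2\|h\|)\eps}{\sqrt t}.
\]
By Lemma \ref{lem:stab}, $OT(\mu,\nu,c+h/\sqrt t)=OT_0+(I(h)+o(1))/\sqrt t$. Writing $R_k$ for the residual bias of $(\mu^k,\nu^k)$, we conclude that
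\[
R(h)\le\sum_k\sqrt{w_k}\,R_k(0)+(1+2\|h\|)\eps .
\]
Each $(\mu^k,\nu^k)$ is a restriction, so $R_k(0)=0$ by Theorem \ref{thm:criterion}$(i)$. Thus $R(h)=0$, and Theorem \ref{thm:criterion}$(ii)$ gives \EL. \qed

\medskip
For $h=0$ the rectangles play no role. For any finite mixture $\pi=\sum_kw_k\pi^k\in\Pi^\star$, the same argument shows
\begin{equation}\label{eq:subadd}
R(0)\le\sum_k\sqrt{w_k}\,R_k(0).
\end{equation}

\subsection{Proof of Corollary \ref{cor:JW}}

Let $(\varphi,\psi)\in S$, with $\X_0,\Y_0$ as in Lemma \ref{lem:pot}$(i)$. Put $\varphi'=\inf_{y\in\Y_0}\{c(\cdot,y)-\psi(y)\}$ and $\psi'=(\varphi')^c$. This pair is continuous and feasible, and it dominates $(\varphi,\psi)$ almost everywhere. By optimality the two pairs agree almost everywhere. So, up to constants and null sets, $S$ is the set of $c$-concave optimal potentials used by \citet{HKMS} and \citet{HMWM}. In particular, \JW{} implies \Don{} and \JF.

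Under \Don{} the set $S$ is pregaussian, and Theorem 2.2$(iii)$ of \citet{HKMS} states that $Z_n(0)\dto\sup_S\G$. Thus \Don{} implies \FL. By Theorem \ref{thm:transfer}, it remains to show that \Don{} passes from $\mu$ to any probability measure $\mu'\le C\mu$, and likewise for $\nu$.

The class $\HC_K$ is totally bounded in uniform norm. With independent signs $\epsilon_l$ and observations $X_l\sim\mu$, let
\[
\omega_\mu(n,\delta):=\EE\sup\Big\{\Big|\sum_{l\le n}\epsilon_l(\varphi-\varphi')(X_l)\Big|:\ \varphi,\varphi'\in\HC_K,\ \|\varphi-\varphi'\|_\infty\le\delta\Big\}.
\]
By symmetrization, $\HC_K$ is $\mu$-Donsker if and only if $\lim_{\delta\to0}\limsup_nn^{-1/2}\omega_\mu(n,\delta)=0$ \citep[Theorem 1.5.7, Lemmas 2.3.6 and 2.3.11]{vdVW}. Write $\mu$ as a mixture in which $\mu'$ has weight $1/C$. For large $n$, with probability at least $1/2$, a sample of size $\lceil2Cn\rceil$ from $\mu$ contains at least $n$ draws from that component. By Jensen's inequality, deleting the other terms does not increase the expected supremum. Hence $\omega_{\mu'}(n,\delta)\le2\omega_\mu(\lceil2Cn\rceil,\delta)$, and $\HC_K$ is $\mu'$-Donsker. \qed

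\subsection{Proof of Proposition \ref{prop:sup}}

The point is that $c_n$-concave functions are, up to a small error, piecewise $c$-concave. Fix $\eps>0$. By asymptotic tightness there are a constant $L$, a finite Borel partition $(A_i)$ of $\X$, and points $x_i\in A_i$ with the following property. With probability at least $1-\eps-o(1)$,
\[
\|H_n\|_\infty\le L,\qquad|H_n(x,y)-H_n(x_i,y)|\le\eps\quad\text{for all }i,\ x\in A_i,\ y\in\Y .
\]
On this event, for $f\in\mathcal F$, put $\varphi_i:=\big(f^{c_n}-H_n(x_i,\cdot)/r\big)^c$. Then
\[
|f^{c_nc_n}-\varphi_i|\le\eps/r\ \text{ on }A_i,\qquad\|\varphi_i-f^{cc}\|_\infty\le2L/r .
\]
For large $n$, both $\varphi_i$ and $f^{cc}$ lie in $\HC_K$, with $K$ independent of $f$. So the first supremum in the proposition is at most
\[
2\eps+\sum_i\sup\Big\{\big|r(\mu_n-\mu)\big(\one_{A_i}(\varphi-\varphi')\big)\big|:\ \varphi,\varphi'\in\HC_K,\ \|\varphi-\varphi'\|_\infty\le2L/r\Big\}.
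\]
Each class $\one_{A_i}\HC_K$ is $\mu$-Donsker \citep[Example 2.10.10]{vdVW}. By asymptotic equicontinuity, the finite sum tends to zero in probability. The second supremum is handled in the same way, with a partition of $\Y$.

For the bootstrap, $\sqrt k(\mu^b_{n,k}-\mu_n)$ is asymptotically equicontinuous on each of these bounded Donsker classes \citep[Theorem 3.6.3]{vdVW}, and $\sqrt k(\mu_n-\mu)$ tends to zero uniformly on them. The same argument therefore applies. \qed

\appendix

\section{Proofs for Sections \ref{sec:discussion} and \ref{sec:appl}}

\subsection{Proof of Proposition \ref{prop:glue}}

We first bound the ordinary bias, by the composition argument of \citet{SH}. Draw $n$ labelled observations from each of $\mu=\sum_kw_k\mu^k$ and $\nu=\sum_kw_k\nu^k$. Let $N_k,M_k$ be the label counts and $L_k=\min(N_k,M_k)$. For each $k$, couple optimally the first $L_k$ points with label $k$ in the two samples. Couple the remaining points arbitrarily, at a cost of at most $a\oplus b$. Each $\pi^k$ is optimal, so $OT_0=\sum_kw_kOT(\mu^k,\nu^k,c)$, and $|OT(\mu^k,\nu^k,c)|\le2\rho_k$. Conditioning on the labels gives
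\[
\EE\,OT(\mu_n,\nu_n,c)-OT_0\le\sum_k\rho_k\,\EE\Big[2\Big|\frac{L_k}n-w_k\Big|+\frac{\sqrt{L_k}}n+\frac{|N_k-M_k|}n\Big]\le\frac7{\sqrt n}\sum_k\rho_k\sqrt{w_k}.
\]
Now merge all components with $k>K$ into one, of weight $w$. Apply the last bound to it, with the trivial stratification. Its residual bias at $0$ is at most $7\sum_{k>K}\rho_k\sqrt{w_k/w}$. The other components have $R_k(0)=0$ by Theorem \ref{thm:criterion}. So \eqref{eq:subadd} gives $R(0)\le7\sum_{k>K}\rho_k\sqrt{w_k}$, which tends to zero as $K\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:Rd}}

$(i)$ Condition \eqref{eq:L21} implies admissibility and passes to restrictions. By Theorem \ref{thm:transfer}, it suffices to prove \FL.

On the unit balls of $\X$ and $\Y$, the functions $c(\cdot,y)$ are uniformly H\"older of order $\gamma=\min(p,2)$. Since $s\le3$ and $\gamma>s/2$, the classes $\HC_K$ and $\HC'_K$ for these balls have uniform-norm entropy $O(\eps^{-\alpha})$ for some $\alpha<2$. This is Proposition 3.1$(iii)$ of \citet{HMWM}, which builds on \citet{HSM}. So all pairs supported in the unit balls satisfy \Don. By duality and Dudley's entropy bound, their bias is at most $C/\sqrt n$, with $C$ depending only on $p$ and $d$. By scaling, all pairs supported in the balls of radius $2^k$ satisfy \FL{} and have bias at most $C2^{kp}/\sqrt n$.

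Split an optimal plan over the sets $\{\max(|x|,|y|)\le1\}$ and $\{2^{k-1}<\max(|x|,|y|)\le2^k\}$, $k\ge1$. For $k\ge1$ the weights satisfy $w_k\le\mu(|x|>2^{k-1})+\nu(|y|>2^{k-1})$, so $\sum_k2^{kp}\sqrt{w_k}<\infty$ by \eqref{eq:L21}. Proposition \ref{prop:glue} applies with $\rho_k$ a constant multiple of $2^{kp}$.

\medskip
$(ii)$ Identify $\X$ with $\RR^s$ and let $\mu$ be uniform on $[0,1]^s$. If $p\le2$, take $\nu=\mu$. For every $\sigma$ and large $t$, \eqref{eq:quant} gives $e_\sigma(t;c)\ge\delta_s^pt^{-p/s}/2$. Since $s\ge2p$, we get $R(0)>0$.

If $p>2$, let $\nu$ be the translate of $\mu$ by $v=2e_1$. On $v+[-1,1]^s$ the Hessian of $|\cdot|^p$ is at least $2\,\mathrm{Id}$. So on the supports
\[
|y-x|^p\ge|v|^p+p|v|^{p-2}\langle v,y-x-v\rangle+|y-v-x|^2 .
\]
In particular $OT_0=|v|^p$. The integral of the linear term depends only on the marginals and has mean zero. By \eqref{eq:quant}, $e_\sigma(t;c)\ge\delta_s^2t^{-2/s}/2$ for large $t$. Since $s\ge4$, again $R(0)>0$. In both cases Theorem \ref{thm:criterion} shows that \FL{} fails.

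\medskip
$(iii)$ Let $\mu=\nu$ be the law of $2^{\lfloor\log_2T\rfloor}\one_{\{T\ge1\}}$, and put $\tau_k=\PP(T\ge2^k)$. The numbers $s_k:=2^{(k-1)p}\sqrt{\tau_k(1-\tau_k)}$ have infinite sum. For $x,y$ in the support of $\mu$, superadditivity of $u\mapsto u^p$ gives
\[
|x-y|^p\ge\sum_{k\ge1}2^{(k-1)p}\big|\one_{\{x\ge2^k\}}-\one_{\{y\ge2^k\}}\big| .
\]
Hence, for every $K$,
\[
Z_n(0)\ge\sum_{k=1}^K2^{(k-1)p}\,r\big|(\mu_n-\nu_m)([2^k,\infty))\big|\dto\sum_{k=1}^Ks_k|\gamma_k| ,
\]
where the $\gamma_k$ are standard normal and possibly dependent. If the last sum is at most $\delta\sum_{k\le K}s_k$, then the indices with $|\gamma_k|\le2\delta$ carry at least half of the total weight. By Markov's inequality this has probability at most $2\PP(|\gamma_1|\le2\delta)$. Let $K\to\infty$ and then $\delta\to0$. \qed

\subsection{Proof of Corollary \ref{cor:count}}

Split an optimal plan over the sets $\X\times\{y\}$. When the second marginal is a point mass, the OT value is linear in the first, so the bias is zero and \FL{} holds by Theorem \ref{thm:criterion}. Proposition \ref{prop:glue} with constant $\rho_k$ gives \FL{} for $(\mu,\nu)$. The hypothesis passes to restrictions, so Theorem \ref{thm:transfer} applies. \qed

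\section{Proofs for Section \ref{sec:proofs}: Auxiliary Results}\label{app:lemmas}

We use two standard facts. For a cost in $\CC$ and marginals that integrate $a$ and $b$, the primal and dual problems have solutions and the same value \citep[Theorems 4.1 and 5.10]{Villani}. For a nonnegative continuous cost, weak limits of optimal plans with uniformly bounded total cost are optimal \citep[Theorem 5.20]{Villani}.

\subsection{Proof of Lemma \ref{lem:pot}}

$(i)$ By Lusin's theorem there are compact sets $K_k$, with $\mu(K_k)\to1$, on which $\varphi$ is continuous. We may replace $K_k$ by the support of $\mu|_{K_k}$. Choose sets $L_l$ in the same way for $\psi$. If the inequality failed at a point of $K_k\times L_l$, it would fail on a relative neighborhood of positive measure. So we can take $\X_0=\bigcup_kK_k$ and $\Y_0=\bigcup_lL_l$.

\medskip
$(ii)$ Dual attainment shows that $S$ is nonempty. Let $(\varphi,\psi)\in S$ and $\kappa=\mu(a)+\nu(b)$. Integrating the constraint in one variable gives $\varphi\le a+2\kappa$ and $\psi\le b+\kappa$ almost everywhere. By $(i)$, $\varphi\oplus\psi=c$ holds $\pi$-a.e.\ for $\pi\in\Pi^\star$. Hence
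\begin{equation}\label{eq:env}
|\varphi(x)|,\ |\psi(y)|\le2\big(a(x)+b(y)+\kappa\big)\qquad\pi\text{-a.e.},
\end{equation}
and $S$ is bounded in $L^2$. The set of feasible pairs is convex and closed in $L^2$. So $S$ is closed, and the set of feasible pairs is weakly closed.

\medskip
$(iii)$ Let $OT_s$ be the perturbed value and let $(\varphi_s,\psi_s)$ be normalized optimal potentials for the perturbed marginals. For small $s$ the densities $1+su$ and $1+sv$ lie in $[1/2,2]$. So these pairs are feasible for $(\mu,\nu)$, and by \eqref{eq:env} they are bounded in $L^2(\mu)\times L^2(\nu)$. By $(i)$,
\[
OT_s=\mu(\varphi_s)+\nu(\psi_s)+s\big[\mu(u\varphi_s)+\nu(v\psi_s)\big]\le OT_0+s\big[\mu(u\varphi_s)+\nu(v\psi_s)\big].
\]
Testing with an element of $S$ gives $OT_s\ge OT_0-O(s)$. Hence $\mu(\varphi_s)+\nu(\psi_s)\to OT_0$. Also $\mu(\varphi_s)=-s\mu(u\varphi_s)\to0$. Every weak cluster point of $(\varphi_s,\psi_s)$ therefore lies in $S$, and the claim follows from the last display. \qed

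\subsection{Proof of Lemma \ref{lem:stab}}

Any sequence of couplings of $\alpha_n$ and $\beta_n$ is tight, and $a\oplus b$ is uniformly integrable along it. Along a weakly convergent subsequence, the integrals of all functions in $\CC$ therefore converge. This also shows that the minimum defining $I(h)$ is attained.

Let $\pi_n^0$ be optimal for $(\alpha_n,\beta_n,c)$. Its cluster points lie in $\Pi^\star$, by the second standard fact applied to $c+a\oplus b\ge0$. So $OT(\alpha_n,\beta_n,c)\to OT_0$, and \eqref{eq:lip} gives the first claim. If $\pi_n$ is optimal for $(\alpha_n,\beta_n,c+s_nh)$, then $\pi_n(c)\to OT_0$, so its cluster points lie in $\Pi^\star$ too. The difference quotient is between $\pi_n(h)$ and $\pi^0_n(h)$, which gives the second claim. For constant marginals, choose $\pi_n^0\in\Pi^\star$ with $\pi^0_n(h)=I(h)$. \qed

\subsection{Proof of Lemma \ref{lem:bias}}

$(i)$ Test the dual problem with optimal potentials for $(\mu,\nu,c')$ and take expectations. This gives $e_\sigma\ge0$. An empirical measure of $N_i+1$ points is the average of its $N_i+1$ leave-one-out versions, so convexity gives monotonicity. The Lipschitz bound follows from \eqref{eq:lip}.

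\medskip
$(ii)$ Let $c'=c+h/r$ and $F=OT(\mu_n,\nu_m,c')$. Write an optimal plan as $n^{-1}\sum_l\delta_{X_l}\otimes\kappa_l$, with probability measures $\kappa_l$. Let $F_l$ be the value after $X_l$ is replaced by an independent copy $X'_l$. Keeping the same $\kappa_l$ gives
\[
(F_l-F)_+\le n^{-1}\|c'\|\big(a(X_l)+a(X'_l)+2\kappa_l(b)\big).
\]
By Jensen's inequality, $\sum_l\kappa_l(b)^2\le n\,\nu_m(b^2)$. Hence
\[
\sum_l\EE(F_l-F)_+^2\le12\,n^{-1}\|c'\|^2\big(\mu(a^2)+\nu(b^2)\big).
\]
The same bound holds for the second sample, with $m$ in place of $n$. The Efron--Stein inequality now gives $\Var Z_n(h)=r^2\Var F\le12\|c'\|^2(\mu(a^2)+\nu(b^2))$. \qed

\end{document}
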